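\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
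\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Higher order regionally proximal relations beyond abelian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove \'Alvarez's conjecture describing, for a minimal action of an arbitrary group, the closed invariant equivalence relation generated by $\RP^{[d]}$. We then determine exactly when his algebraic formula for $\RP^{[d]}$, known for abelian groups, is valid. It holds under the Bronstein condition, which answers a question of Glasner, Gutman and Ye. We also show that $\RP^{[d]}$ is an equivalence relation, given by an explicit formula, in every minimal system with an invariant measure, and hence for all minimal actions of amenable groups. Finally, for every $d\geq 2$ we show that $\RP^{[d]}$ need not lift through factor maps, and that it can fail to be transitive when all the relations of lower order are transitive.
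\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a system $(X,T)$ is an action by homeomorphisms of an arbitrary discrete group $T$ on a compact Hausdorff space $X$. The regionally proximal relation $\RP(X)$ is the obstruction to equicontinuity of the action. For minimal systems it is known to be an equivalence relation in two classical situations. The first, due to Veech \cite{Ve} and Ellis, is the \emph{Bronstein condition}, which asks that the minimal points be dense in $X\times X$. The second, due to McMahon \cite{Mc78}, is the existence of an invariant probability measure. In general transitivity can fail \cite{Mc76}.

Host, Kra and Maass \cite{HKM} defined higher order relations $\RP^{[d]}$ in order to characterize inverse limits of nilsystems, and Shao and Ye \cite{SY} proved that these are equivalence relations for minimal actions of abelian groups. Glasner, Gutman and Ye \cite{GGY} extended the definition to all groups in two ways. Their relation $\NRP^{[d]}$ is an equivalence relation in every minimal system, but $\NRP^{[1]}$ can be larger than $\RP$. Their relation $\RP^{[d]}$ satisfies $\RP^{[1]}=\RP$, and it is the subject of this paper. As far as we know, for $d\geq2$ and general $T$ its transitivity was open even in distal systems. We extend both classical theorems to every order.

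\subsection{Algebraic characterization for arbitrary groups}
Let $M$ be the universal minimal system, $J(M)$ its set of idempotents, $u\in J(M)$ and $G=uM$. Let $\GG(X)\subseteq G$ be the Ellis group of $X$, and $D$ that of the universal distal minimal system. Following work with Donoso on $\Z$-actions \cite{AD}, \'Alvarez \cite{Al} introduced a topology $\tau^{[d]}$ on $G$ and an associated subgroup $H_{\tau^{[d]}}(G)$, both recalled in Section \ref{sec:tau}. For minimal actions of abelian groups he proved that
\begin{equation}\label{eq:formula}
\RP^{[d]}(X)=\{(x,vhx):x\in X,\ h\in H_{\tau^{[d]}}(G),\ v\in J(M)\}.
\end{equation}
For general groups he conjectured a formula for $\cA(\RP^{[d]}(X))$, the closed invariant equivalence relation generated by $\RP^{[d]}(X)$. He noted that it holds for $d=1$, and reduced it to the distal case \cite[Section 3.3]{Al}. Our first result is this conjecture.

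\begin{mainthm}\label{thm:A}
For every minimal system $(X,T)$ and every $d\geq1$,
\[
\cA(\RP^{[d]}(X))=\{(x,vhgx):x\in X,\ h\in H_{\tau^{[d]}}(G),\ g\in D,\ v\in J(M)\}.
\]
\end{mainthm}

The second result gives the exact range of validity of \eqref{eq:formula}.

\begin{mainthm}\label{thm:B}
Let $(X,T)$ be a minimal system and $d\geq1$. Then \eqref{eq:formula} holds if and only if $D\subseteq H_{\tau^{[d]}}(G)\GG(X)$. This is the case whenever $(X,T)$ satisfies the Bronstein condition. In particular, $\RP^{[d]}(X)$ is an equivalence relation for such systems.
\end{mainthm}

Minimal actions of abelian groups satisfy the Bronstein condition, so Theorem \ref{thm:B} contains \'Alvarez's theorem. It confirms the expectation stated in \cite[Section 3.2]{Al} and, as pointed out there, this answers \cite[Question 10.5]{GGY} affirmatively.

\subsection{Systems with an invariant measure}
Formula \eqref{eq:formula} can fail even for locally finite groups (Proposition \ref{prop:locfin}). In the presence of an invariant measure, the correct formula is the one that includes $D$.

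\begin{mainthm}\label{thm:C}
Let $(X,T)$ be a minimal system with an invariant Borel probability measure, for instance any minimal action of an amenable group. Then for every $d\geq1$ the relation $\RP^{[d]}(X)$ is an equivalence relation, and
\[
\RP^{[d]}(X)=\{(x,vhgx):x\in X,\ h\in H_{\tau^{[d]}}(G),\ g\in D,\ v\in J(M)\}.
\]
\end{mainthm}

The measure is used only through a single recurrence property, which is isolated in Section \ref{sec:rec}.

\subsection{The lifting property}
If $\pi\colon X\to Y$ is a factor map of minimal systems, then $\pi\times\pi(\RP(X))=\RP(Y)$; see \cite[Chapter V]{dV}. Whether the same is true of $\RP^{[d]}$ for general groups is recorded as open in \cite[Section 3.3]{Al}. Our theorems imply that it is true when $X$ satisfies the Bronstein condition or has an invariant measure (Corollary \ref{cor:lift}). In general it is false.

\begin{mainthm}\label{thm:D}
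For every $d\geq2$ there is a finite group extension $\pi\colon\widetilde X\to X$ of minimal metric systems such that:
\begin{enumerate}[label=(\arabic*)]
\item $\pi\times\pi(\RP^{[d]}(\widetilde X))\neq\RP^{[d]}(X)$;
\item $\RP^{[r]}(X)$ is an equivalence relation for $1\leq r<d$, but not for $r=d$.
\end{enumerate}
\end{mainthm}

A formula $\RP^{[d]}(X)=\{(x,px):x\in X,\ p\in P\}$, with $P\subseteq\beta T$ independent of $X$, would imply the lifting property. So for $d\geq 2$ no such formula covers all minimal systems.

The main tool for Theorems \ref{thm:A}--\ref{thm:C} is the closure $L$ of the diagonal of $G^{2^d}$ in the $\tau$-topology of the whole Host--Kra cube group. It is a group with the symmetries of the cube, and working in it avoids the lack of continuity of the group operations for $\tau^{[d]}$. We prove that $H_{\tau^{[d]}}(G)$ consists of the elements of $L$ supported at one vertex (Theorem \ref{thm:HK}).

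\section{Background}

\subsection{The universal system}
The facts in the next two paragraphs can be found in \cite{Au,dV,Gl}. The semigroup $\beta T$ acts on every system, and $p\mapsto px$ is continuous for each point $x$. In $\beta T$, right multiplications are continuous, and so are left multiplications by elements of $T$. We fix a minimal left ideal $M$ and an element $u$ of its set of idempotents $J(M)$. Then $pv=p$ for $p\in M$ and $v\in J(M)$, the set $G=uM$ is a group with identity $u$, and $p\mapsto up$ is a homomorphism from $M$ onto $G$. A point is minimal if and only if some $v\in J(M)$ fixes it. A system is distal if and only if $u$ acts on it as the identity. In a minimal system, $(x,y)$ belongs to the proximal relation $\P(X)$ if and only if $y=wx$ for some idempotent $w\in\beta T$.

Each minimal system $X$ comes with a base point $x_0\in uX$. We have $X=Mx_0$ and $uX=Gx_0$, and the \emph{Ellis group} is $\GG(X)=\{g\in G:gx_0=x_0\}$. The Ellis groups of pointed minimal systems are exactly the subgroups of $G$ that are closed in the $\tau$-topology. The product of two such subgroups is $\tau$-closed.

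For a normal subgroup $N$ of $G$ and a minimal system $X$, put
\[
R_N(X)=\{(x,y):uy\in Nux\}=\{(x,vnx):x\in X,\ n\in N,\ v\in J(M)\}.
\]
The two sets agree because $y=vuy$ whenever $vy=y$. The first description shows that $R_N(X)$ is an equivalence relation. The second shows that $\pi\times\pi(R_N(X))=R_N(Y)$ for every factor map $\pi\colon X\to Y$.

For a finite set $I$, operations in $(\beta T)^I$ are coordinatewise, and $\bu=(u,\dots,u)$.

\begin{lemma}\label{lem:group}
If $S$ is a closed subsemigroup of $(\beta T)^I$ containing $\bu$, then $S\cap G^I$ is a group.
\end{lemma}

\begin{proof}
Let $\bg\in S\cap G^I$. By the Ellis--Numakura theorem, the closed semigroup $S\bg\subseteq M^I$ contains an idempotent $\bp\bg$ with $\bp\in S$. Then $\bu\bp\bg=\bu$, so $\bg^{-1}=\bu\bp\bu\in S$.
\end{proof}

\subsection{The maximal distal factor}
Write $X_{dis}=X/S_{dis}(X)$ for the maximal distal factor of $X$. The group $D=\GG(M_{dis})$ consists of the elements of $G$ that act trivially on all distal minimal systems, so it is normal. The following facts are known (see \cite{AG}). We include the short proof of the form that we use.

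\begin{lemma}\label{lem:D}
\begin{enumerate}[label=(\arabic*)]
\item Let $F$ be a $\tau$-closed subgroup of $G$ containing $(up)^{-1}q$ for all $(p,q)\in\overline{\P(M)}$. Then $F$ is the Ellis group of a distal minimal system. In particular $D\subseteq F$.
\item $S_{dis}(X)=R_D(X)$ for every minimal system $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a minimal system $Y$ with $\GG(Y)=F$. A proximal pair $(py_0,wpy_0)$, with $w$ idempotent, is the image of $(p,wp)\in\P(M)$. Hence $\overline{\P(Y)}$ lies in the image of $\overline{\P(M)}$, and the hypothesis gives
\[
\overline{\P(Y)}\subseteq\{(y,y'):uy=uy'\}\subseteq\P(Y).
\]
Thus $\P(Y)$ is a closed invariant equivalence relation. The quotient $Y/\P(Y)$ has Ellis group $F$, and $u$ acts trivially on it.

(2) Since $u$ and $D$ act trivially on $X_{dis}$, we have $R_D(X)\subseteq S_{dis}(X)$. As $\overline{\P(M)}\subseteq S_{dis}(M)$, part (1) gives a distal minimal system $Y$ with Ellis group $D\GG(X)$. Then $px_0\mapsto py_0$ is a well defined factor map. It identifies $px_0$ and $qx_0$ exactly when $(up)^{-1}q\in D\GG(X)$, that is, when $(px_0,qx_0)\in R_D(X)$. So $S_{dis}(X)\subseteq R_D(X)$.
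\end{proof}

\subsection{Host--Kra cube groups and dynamical cubes}
Fix $d\geq1$. The vertices of the cube are the subsets $\epsilon$ of $[d]=\{1,\dots,d\}$. Its upper facets are the sets $\{\epsilon:j\in\epsilon\}$, and its lower facets are their complements. We write $X^{[d]}$ for the set of configurations $\mathbf x=(x_\epsilon)_{\epsilon\subseteq[d]}$, and $\mathbf x_*\in X^{[d]}_*$ for the restriction of $\mathbf x$ to the nonempty vertices. For a point $x$, the constant configurations in $X^{[d]}$ and $X_*^{[d]}$ are denoted by $x^{[d]}$ and $x_*$.

Given $p\in\beta T$ and a set $E$ of vertices, let $p^{(E)}$ equal $p$ on $E$ and the identity $e$ of $T$ elsewhere. The \emph{Host--Kra cube group} $\HK=\HK^{[d]}(T)$ is generated by the elements $t^{(E)}$ with $t\in T$ and $E$ a facet. The \emph{face group} $\cF=\cF^{[d]}(T)$ is generated by those with $E$ an upper facet, and $\cF_*$ is its image in $T_*^{[d]}$. The constant configurations normalize $\cF$ and together with it generate $\HK$, so
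\begin{equation}\label{eq:F}
\cF=\{\gamma\in\HK:\gamma_\emptyset=e\}.
\end{equation}
If $w\in\beta T$ is idempotent, then $(e,w_*)$ is the product of the $w^{(E)}$ over the upper facets $E$. Consequently
\begin{equation}\label{eq:idem}
w_*\in\overline{\cF_*}\subseteq(\beta T)_*^{[d]}.
\end{equation}

Let $\mathbf Q^{[d]}(X)$ be the closure of $\{\gamma x^{[d]}:\gamma\in\HK,\ x\in X\}$.

\begin{theorem}[{\cite[Proposition 4.8 and Theorem 4.10]{GGY}}]\label{thm:GGY}
If $(X,T)$ is minimal and $x\in X$, then $\overline{\cF x^{[d]}}$ is $\cF$-minimal, and it is the only $\cF$-minimal subset of $\{\mathbf x\in\mathbf Q^{[d]}(X):x_\emptyset=x\}$.
\end{theorem}

\subsection{Higher order regionally proximal relations}
The letter $\alpha$ always denotes an open neighborhood of the diagonal in $X\times X$. Consider the open set
\[
O_\alpha=\{(x,y):\text{there is }f\in\cF\text{ with }(f_\epsilon x,f_\epsilon y)\in\alpha\text{ for all }\epsilon\neq\emptyset\}.
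\]
The \emph{regionally proximal relation of order $d$} is $\RP^{[d]}(X)=\bigcap_\alpha\overline{O_\alpha}$. It is closed, invariant and symmetric, and factor maps send it into the corresponding relation of the factor.

\begin{lemma}\label{lem:O}
\begin{enumerate}[label=(\arabic*)]
\item If $\gamma\in\HK$ and $(\gamma_\epsilon x,\gamma_\epsilon y)\in\alpha$ for all $\epsilon\neq\emptyset$, then $(\gamma_\emptyset x,\gamma_\emptyset y)\in O_\alpha$.
\item If $w\in\beta T$ is idempotent and $(wx,wy)\in O_\alpha$, then $(x,y)\in O_\alpha$. In particular, $\overline{\P(X)}\subseteq\RP^{[d]}(X)$ for $X$ minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $f=\gamma(\gamma_\emptyset^{-1})^{[d]}$, which lies in $\cF$ by \eqref{eq:F}. For (2), let $f$ witness that $(wx,wy)\in O_\alpha$. By \eqref{eq:idem} there is $f'\in\cF$ with $f'_*$ so close to $w_*$ that $ff'$ is a witness for $(x,y)$.
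\end{proof}

\section{The $\tau^{[d]}$-topology and the group $H_{\tau^{[d]}}(G)$}\label{sec:tau}

\subsection{Topologies associated with subgroups of $T^I$}
We need the construction of the $\tau$-topology for three groups at once: $T$, $\cF_*$ and $\HK$. Let $I$ be finite, and let $\Gamma$ be a subgroup of $T^I$ whose closure $\overline\Gamma$ in $(\beta T)^I$ contains $\bu$. For $A\subseteq G^I$ define
\[
C_\Gamma(A)=\overline{\{(\gamma\bu,\gamma\ba):\gamma\in\Gamma,\ \ba\in A\}}\subseteq M^I\times M^I,
\qquad
\cl_\Gamma(A)=\{\bg\in G^I:(\bu,\bg)\in C_\Gamma(A)\}.
\]
The set $C_\Gamma(A)$ is the smallest closed $\Gamma$-invariant set containing $\{\bu\}\times A$. It follows that it is $\overline\Gamma$-invariant, and that $\cl_\Gamma$ is the closure operator of a topology $\tau_\Gamma$ on $G^I$. It also follows that, for $W\subseteq M^I\times M^I$ open,
\begin{equation}\label{eq:open}
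\{\ba\in G^I:(\gamma\bu,\gamma\ba)\in W\text{ for some }\gamma\in\Gamma\}\quad\text{is $\tau_\Gamma$-open.}
\end{equation}

This agrees with the usual definition by the circle operation. Indeed, let $\bu\circ A$ be the set of limits of nets $\gamma_i\ba_i$ with $\gamma_i\in\Gamma$, $\gamma_i\to\bu$ and $\ba_i\in A$. If $\bq\in\bu\circ A$, then $(\bu,\bq)\in C_\Gamma(A)$, so $\bu\bq\in\cl_\Gamma(A)$. Conversely, the closure of $\{(\gamma,\gamma\ba):\gamma\in\Gamma,\ \ba\in A\}$ is invariant and contains $\{\bu\}\times A$, hence contains $C_\Gamma(A)$. Therefore $\cl_\Gamma(A)=\bu(\bu\circ A)$. In particular $\tau_T$ is the $\tau$-topology, and the next definition is that of \cite[Section 3.1]{Al}.

\begin{definition}
The \emph{$\tau^{[d]}$-topology} on $G$ is induced from $\tau_{\cF_*}$ by the embedding $g\mapsto g_*$. We denote its closure operator by $\cl_d$, and put
\[
H_d=H_{\tau^{[d]}}(G)=\bigcap\{\cl_d(V):V\text{ is a $\tau^{[d]}$-neighborhood of }u\}.
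\]
\end{definition}

Projecting to one coordinate shows that $\tau^{[d]}$ is finer than $\tau$. Unless another topology is named, limits refer to the usual compact Hausdorff topologies. The next proposition adapts standard properties of $\tau$; compare \cite[Section 3.1]{Al}.

\begin{proposition}\label{prop:tau}
\begin{enumerate}[label=(\arabic*)]
\item $G_\Gamma=\overline\Gamma\cap G^I$ is a $\tau_\Gamma$-closed subgroup of $G^I$.
\item If $\gamma_i\in\Gamma$, $\ba_i\in G^I$ and $(\gamma_i\bu,\gamma_i\ba_i)\to(\bp,\bq)$, then $\ba_i\to(\bu\bp)^{-1}\bq$ in $\tau_\Gamma$. The topologies $\tau_\Gamma$ and $\tau^{[d]}$ are compact.
\item Right translations by elements of $G^I$ and left translations by elements of $G_\Gamma$ are $\tau_\Gamma$-homeomorphisms.
\item Every nonempty $\tau_\Gamma$-closed subsemigroup of $G^I$ is a group.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $G_\Gamma$ is a group by Lemma \ref{lem:group}. It is closed because $C_\Gamma(G_\Gamma)\subseteq\overline\Gamma\times\overline\Gamma$.

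(2) We have $\bu\bp\in G_\Gamma$, so $(\bu\bp)^{-1}\in\overline\Gamma$. If a $\tau_\Gamma$-closed set $A$ contains a subnet of $(\ba_i)$, then $(\bp,\bq)\in C_\Gamma(A)$. Applying $(\bu\bp)^{-1}$ gives $(\bu\bp)^{-1}\bq\in A$, which proves the convergence. Taking every $\gamma_i$ to be the identity, we see that $\ba_i\to\bq$ implies $\ba_i\to\bu\bq$ in $\tau_\Gamma$. Likewise $a_i\to q$ implies $a_i\to uq$ in $\tau^{[d]}$. Compactness now follows from that of $M$.

(3) Suppose $(\gamma_i\bu,\gamma_i\ba_i)\to(\bu,\bg)$ with $\ba_i\in A$. For $\bk\in G^I$ we get $(\gamma_i\bu,\gamma_i\ba_i\bk)\to(\bu,\bg\bk)$, so $\bg\bk\in\cl_\Gamma(A\bk)$. Now let $\bk\in G_\Gamma$. The set $C_\Gamma(\bk A)$ contains $\bk^{-1}(\bu,\bk\ba_i)=(\bk^{-1},\ba_i)$. Hence it contains $\lim\gamma_i(\bk^{-1},\ba_i)=(\bk^{-1},\bg)$, and then $(\bu,\bk\bg)$. So these translations are continuous, and their inverses are of the same form.

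(4) Let $S$ be such a semigroup. By compactness there is a minimal nonempty closed set $S_0\subseteq S$ with $SS_0\subseteq S_0$. By (3) and minimality, $S_0\bg=S_0$ for all $\bg\in S_0$. Thus $\bu\in S_0$, so $S_0=S$, and $\bu\in S\bg$ for all $\bg\in S$.
\end{proof}

\begin{lemma}\label{lem:face}
If $\bg\in G_{\HK}$ and $g_\emptyset=u$, then $\bg_*\in G_{\cF_*}$.
\end{lemma}

\begin{proof}
We have $\bg=\bg u^{[d]}\in\mathbf Q^{[d]}(M)$. Also $\bg$ is the image of the $\cF$-minimal point $u^{[d]}$ under the continuous equivariant map $\bp\mapsto\bp\bg$, so it is $\cF$-minimal. By Theorem \ref{thm:GGY} and \eqref{eq:idem}, $\bg_*\in\overline{\cF_*u_*}\subseteq\overline{\cF_*}$.
\end{proof}

\subsection{The closure of the diagonal}
Let $\Delta=\{g^{[d]}:g\in G\}$, a subgroup of $G_{\HK}$, and define
\[
L=\cl_{\HK}(\Delta),\qquad K=\{g\in G:(g,u_*)\in L\}.
\]
For a vertex $\eta$, let $g^{\langle\eta\rangle}\in G^{[d]}$ equal $g$ at $\eta$ and $u$ elsewhere. Call a self-map $\phi$ of the cube \emph{elementary} if, for some $j$, it is one of $\epsilon\mapsto\epsilon\cup\{j\}$, $\epsilon\mapsto\epsilon\setminus\{j\}$ and $\epsilon\mapsto\epsilon\mathbin{\triangle}\{j\}$.

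\begin{lemma}\label{lem:L}
The set $L$ is a subgroup of $G_{\HK}$, and both $\HK$ and $L$ are stable under composition with elementary maps. The set $K$ is a $\tau$-closed normal subgroup of $G$, and $g^{\langle\eta\rangle}\in L$ for all $g\in K$ and $\eta\subseteq[d]$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:tau} we have $L\subseteq G_{\HK}$ and $L\Delta=L$. So for $\bg\in L$ we get $\bg L=\cl_{\HK}(\bg\Delta)\subseteq L$. Thus $L$ is a closed semigroup, and hence a group.

The preimage of a facet under an elementary map $\phi$ is a facet, the whole cube, or empty. Therefore $\gamma\circ\phi\in\HK$ for $\gamma\in\HK$. Composition with $\phi$ is continuous and fixes constant configurations, so it preserves $C_{\HK}(\Delta)$ and $L$. Using reflections we obtain $g^{\langle\eta\rangle}\in L$ for $g\in K$.

The subgroup $K$ is normal because $\Delta\subseteq L$. If $k_i\in K$, $g\in G$ and $(t_iu,t_ik_i)\to(u,g)$, then $t_i^{[d]}\big(u^{[d]},(k_i,u_*)\big)\to\big(u^{[d]},(g,u_*)\big)$, so $g\in K$. Hence $K$ is $\tau$-closed.
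\end{proof}

The next lemma is the elimination of faces familiar from the theory of cube groups \cite{HK}.

\begin{lemma}\label{lem:corner}
Let $F$ be a subgroup of $G$. If $\bg\in L$ and $g_\epsilon\in F$ for all $\epsilon\neq\emptyset$, then $g_\emptyset\in KF$.
\end{lemma}

\begin{proof}
Define $\partial_j\colon L\to L$ by $(\partial_j\bg)_\epsilon=g_\epsilon g_{\epsilon\cup\{j\}}^{-1}$. This operation keeps the entries at nonempty vertices in $F$, and multiplies the entry at $\emptyset$ on the right by an element of $F$. The result equals $u$ on the $j$-th upper facet, and on every upper facet on which $\bg$ equals $u$. So $\partial_d\cdots\partial_1\bg=(g_\emptyset a,u_*)$ for some $a\in F$.
\end{proof}

We now compare $K$ with $H_d$. The difficulty is that $K$ is defined through $\HK$, which moves the vertex $\emptyset$, whereas $H_d$ is defined through $\cF$, which does not.

\begin{theorem}\label{thm:HK}
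For every group $T$ we have $H_d=K$. In particular $H_d$ is a $\tau$-closed normal subgroup of $G$. Left translations by elements of $H_d$ are $\tau^{[d]}$-homeomorphisms.
\end{theorem}

\begin{proof}
Let $g\in H_d$. Every $\tau^{[d]}$-neighborhood of $g$ meets every $\tau^{[d]}$-neighborhood of $u$. By \eqref{eq:open} there are nets $a_i\in G$ and $f_i,f_i'\in\cF_*$ with
\[
f_i(u_*,a_{i*})\to(u_*,g_*),\qquad f'_i(u_*,a_{i*})\to(u_*,u_*).
\]
We may assume that $a_i\to r\in M$. Restore the coordinate $\emptyset$ and apply Proposition \ref{prop:tau}(2) to $\HK$. This gives $(ur,g_*)\in L$ and $(ur,u_*)\in L$. Hence $(u,g_*)\in L$, and $(g,u_*)=g^{[d]}(u,g_*)^{-1}\in L$. Thus $H_d\subseteq K$.

For the converse, give $G^{[d]}=G\times G_*^{[d]}$ the product topology $\tau^{[d]}\times\tau_{\cF_*}$. Let $L'$ be the closure of $\Delta$ in this topology, and put
\[
S=\{\bk\in G_{\cF_*}:(u,\bk)\in L'\}.
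\]

\emph{Step 1: $S$ is a group.} Right translations are continuous, so $L'\Delta=L'$. For $\bk\in S$, left translation by $(u,\bk)$ is continuous and maps $\Delta$ into $L'$, so it maps $L'$ into $L'$. Hence $S$ is a $\tau_{\cF_*}$-closed semigroup containing $u_*$, and Proposition \ref{prop:tau}(4) applies.

\emph{Step 2: if $f_i\in\cF$, $a_i\in G$ and $f_i(u^{[d]},a_i^{[d]})\to(\bp,\bq)$, then $\bmm=(\bu\bp)^{-1}\bq$ satisfies}
\[
(m_\epsilon m_\emptyset^{-1})_{\epsilon\neq\emptyset}\in S.
\]
By Proposition \ref{prop:tau}(2), $\bmm\in L$ and $a_{i*}\to\bmm_*$ in $\tau_{\cF_*}$. Since $f_{i,\emptyset}=e$, we have $p_\emptyset=u$ and $a_i\to q_\emptyset$, so $a_i\to uq_\emptyset=m_\emptyset$ in $\tau^{[d]}$. Therefore $\bmm\in L'$. The configuration $\bmm(m_\emptyset^{-1})^{[d]}$ lies in $L\cap L'$ and equals $u$ at $\emptyset$, and the assertion follows from Lemma \ref{lem:face}.

\emph{Step 3: if $g\in K$ and $\eta\neq\emptyset$, then $(g^{\langle\eta\rangle})_*\in S$.} Choose $j\in\eta$, and let $E=\{\epsilon:j\notin\epsilon\}$. By Lemma \ref{lem:L} there are $\gamma_i\in\HK$ and $a_i\in G$ with
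\[
\gamma_i(u^{[d]},a_i^{[d]})\to(u^{[d]},g^{\langle\eta\rangle}).
\]
Define $\gamma_i'\in\HK$ by $\gamma'_{i,\epsilon}=\gamma_{i,\epsilon\setminus\{j\}}$. As $\eta\notin E$, we have $\gamma_i'(u^{[d]},a_i^{[d]})\to(u^{[d]},u^{[d]})$. Put $t_i=\gamma_{i,\emptyset}$ and
\[
f_i=\gamma_i\,(t_i^{-1})^{(E)},\qquad f_i'=\gamma_i'\,(t_i^{-1})^{(E)}.
\]
These elements lie in $\cF$ by \eqref{eq:F}. They agree with each other on $E$, and outside $E$ they agree with $\gamma_i$ and $\gamma_i'$ respectively. Pass to a subnet along which Step 2 applies to both, and let $\bmm$ and $\bmm'$ be the resulting configurations. They agree on $E$, and in particular at $\emptyset$. Outside $E$ they equal $g^{\langle\eta\rangle}$ and $u^{[d]}$ respectively. By Steps 1 and 2, $S$ contains
\[
\big(m_\epsilon m_\emptyset^{-1}(m'_\epsilon m_\emptyset^{-1})^{-1}\big)_{\epsilon\neq\emptyset}=(g^{\langle\eta\rangle})_*.
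\]

Multiplying over all $\eta\neq\emptyset$ gives $g_*\in S$ for every $g\in K$. The relation $(u,g_*)\in L'$ says that some net in $G$ converges to both $u$ and $g$ in $\tau^{[d]}$, so $g\in H_d$. Finally $g_*\in G_{\cF_*}$, and the last assertion follows from Proposition \ref{prop:tau}(3).
\end{proof}

\section{Algebraic characterizations of $\RP^{[d]}$}

\subsection{The relation $\cA(\RP^{[d]})$}
Part (1) of the next proposition also appears in \cite[Section 3.1]{Al}. Part (2) is the inclusion that was missing for nonabelian groups.

\begin{proposition}\label{prop:incl}
Let $(X,T)$ be a minimal system.
\begin{enumerate}[label=(\arabic*)]
\item $(ux,hx)\in\RP^{[d]}(X)$ for all $x\in X$ and $h\in H_d$.
\item If $X$ satisfies the Bronstein condition, then $\RP^{[d]}(X)\subseteq R_{H_d}(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem \ref{thm:HK} there are $\gamma_i\in\HK$ and $a_i\in G$ with $\gamma_i(u^{[d]},a_i^{[d]})\to\big(u^{[d]},(h,u_*)\big)$. Then $\gamma_{i,\epsilon}(ux,a_ix)$ tends to $(ux,hx)$ for $\epsilon=\emptyset$, and to $(ux,ux)$ otherwise. Apply Lemma \ref{lem:O}(1).

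(2) Let $(x,y)\in\RP^{[d]}(X)$. Since the sets $O_\alpha$ are open, there are minimal points $(x_i,y_i)\to(x,y)$ and $f_i\in\cF$ such that $f_{i,\epsilon}(x_i,y_i)$ converges to a point of the diagonal for each $\epsilon\neq\emptyset$. Choose $v_i\in J(M)$ fixing $(x_i,y_i)$, and $b_i,c_i\in G$ with $ux_i=b_ix_0$ and $uy_i=c_ix_0$. With $p_i=v_ib_i$ and $a_i=b_i^{-1}c_i$ we have $x_i=p_ix_0$ and $y_i=p_ia_ix_0$.

The points $f_ip_i^{[d]}(u^{[d]},a_i^{[d]})$ belong to $C_{\HK}(\Delta)$. Let $(\bp,\bq)$ be a cluster point of this net. Then $\bg=(\bu\bp)^{-1}\bq\in L$, and
\[
p_\emptyset x_0=x,\qquad q_\emptyset x_0=y,\qquad p_\epsilon x_0=q_\epsilon x_0\quad(\epsilon\neq\emptyset).
\]
So $g_\epsilon\in\GG(X)$ for $\epsilon\neq\emptyset$. Lemma \ref{lem:corner} and Theorem \ref{thm:HK} give $g_\emptyset\in H_d\GG(X)$. Since $H_d$ is normal,
\[
uy=up_\emptyset g_\emptyset x_0\in up_\emptyset H_dx_0=H_dux.\qedhere
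\]
\end{proof}

This settles the distal case. The passage to the general case follows \cite[Section 3.3]{Al}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We must show that $\cA(\RP^{[d]}(X))=R_{H_dD}(X)$. Let $\pi\colon X\to X_{dis}$ be the quotient map. As $u$ acts trivially on $X_{dis}$, all pairs in $X_{dis}$ are minimal, and Proposition \ref{prop:incl} gives $\RP^{[d]}(X_{dis})=R_{H_d}(X_{dis})$. By Lemma \ref{lem:D}(2),
\[
R_{H_dD}(X)=(\pi\times\pi)^{-1}\big(\RP^{[d]}(X_{dis})\big).
\]
So the equivalence relation $R_{H_dD}(X)$ is closed and invariant, and it contains $\RP^{[d]}(X)$.

Conversely, $\cA(\RP^{[d]}(X))$ contains the proximal pairs $(x,ux)$. Its quotient is therefore distal, so it contains $S_{dis}(X)=R_D(X)$. By Proposition \ref{prop:incl}(1) and transitivity, it contains $R_{H_dD}(X)$.
\end{proof}

The consequences that \cite[Section 3.3]{Al} draws from the conjecture are now unconditional. We record the ones concerning factors, together with their effect on $\RP^{[d]}$ itself.

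\begin{corollary}\label{cor:lift}
Let $\pi\colon X\to Y$ be a factor map of minimal systems.
\begin{enumerate}[label=(\arabic*)]
\item $\pi\times\pi(\cA(\RP^{[d]}(X)))=\cA(\RP^{[d]}(Y))$.
\item $X/\cA(\RP^{[d]}(X))$ is the largest factor of $X$ on which $\RP^{[d]}$ is trivial. Its Ellis group is $H_dD\GG(X)$.
\item If $\RP^{[d]}(X)$ is an equivalence relation, then so is $\RP^{[d]}(Y)$, and $\pi\times\pi(\RP^{[d]}(X))=\RP^{[d]}(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds for every relation $R_N$. It shows that $\RP^{[d]}(Y)$ is trivial exactly when $\pi$ collapses $R_{H_dD}(X)$, which gives (2). Under the hypothesis of (3), it gives $\cA(\RP^{[d]}(Y))=\pi\times\pi(\RP^{[d]}(X))\subseteq\RP^{[d]}(Y)$.
\end{proof}

\subsection{The Bronstein condition}
Proposition \ref{prop:incl}(1) only produces minimal pairs. To reach the others we combine Theorem \ref{thm:HK} with the covering argument known as the Ellis trick (see \cite{Gl}, and \cite[Section 3.1]{Al} for $\tau^{[d]}$).

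\begin{proposition}\label{prop:coset}
Let $(X,T)$ be a minimal system and $y\in X$. There is $z\in uX$ with the following property. For every $x\in X$ with $ux\in H_dz$, every $\alpha$ and every neighborhood $V$ of $y$, there is $y'\in V$ with $(x,y')\in O_\alpha$. In particular $(x,y)\in\RP^{[d]}(X)$ for all such $x$, including $x=z$.
\end{proposition}

\begin{proof}
For a nonempty open set $W\subseteq M$ put
\[
B_W=\{b\in G:H_db\subseteq\cl_d(uW)\}.
\]
This set is $\tau^{[d]}$-closed by the last assertion of Theorem \ref{thm:HK}. We claim that it is nonempty.

The group $G$ acts on $M$ from the right by homeomorphisms commuting with $T$. Translating a minimal set of this action by an element of $T$, we obtain a minimal set $Z$ that meets $W$. Then $Z\subseteq Wg_1\cup\dots\cup Wg_n$ for some $g_1,\dots,g_n\in G$. As $uZ=G$, the sets $\cl_d(uW)g_i$ cover $G$. They are $\tau^{[d]}$-closed, so one of them has nonempty interior. Hence $\cl_d(uW)$ has an interior point $b$. Then $\cl_d(uW)b^{-1}$ is a closed neighborhood of $u$, so it contains $H_d$. Thus $b\in B_W$.

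Write $y=qx_0$ with $q\in M$. The sets $B_W$ increase with $W$, so by compactness some $b$ lies in $B_W$ for every open $W\ni q$. Put $z=bx_0$. Suppose that $ux=hz$ with $h\in H_d$, let $V\ni y$ be open, and take $W=\{p\in M:px_0\in V\}$. Since $hb\in\cl_d(uW)$, there are $f_i\in\cF$ and $p_i\in W$ with $f_{i,\epsilon}(u,up_i)\to(u,hb)$ for all $\epsilon\neq\emptyset$. Consequently
\[
f_{i,\epsilon}(ux,up_ix_0)\to(ux,ux)\qquad(\epsilon\neq\emptyset).
\]
So $(ux,up_ix_0)\in O_\alpha$ for some $i$. By Lemma \ref{lem:O}(2), we may take $y'=p_ix_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Formula \eqref{eq:formula} reads $\RP^{[d]}(X)=R_{H_d}(X)$. If it holds, then $\RP^{[d]}(X)$ is an equivalence relation, and Theorem \ref{thm:A} gives $R_{H_dD}(X)=R_{H_d}(X)$. Hence $Dx_0\subseteq H_dx_0$, that is, $D\subseteq H_d\GG(X)$.

Suppose conversely that $D\subseteq H_d\GG(X)$. By normality, $Dbx_0\subseteq H_dbx_0$ for all $b\in G$. So Theorem \ref{thm:A} gives $\RP^{[d]}(X)\subseteq R_{H_dD}(X)=R_{H_d}(X)$. Let $(x,y)\in R_{H_d}(X)$, and let $z$ be the point that Proposition \ref{prop:coset} associates with $y$. Since $(z,y)\in\RP^{[d]}(X)\subseteq R_{H_d}(X)$, we have $ux\in H_dz$. The same proposition then gives $(x,y)\in\RP^{[d]}(X)$.

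Finally, assume the Bronstein condition. If $(p,q)\in\overline{\P(M)}$, then by Lemma \ref{lem:O}(2) and Proposition \ref{prop:incl}(2),
\[
(px_0,qx_0)\in\overline{\P(X)}\subseteq\RP^{[d]}(X)\subseteq R_{H_d}(X).
\]
Thus $(up)^{-1}q$ lies in the $\tau$-closed subgroup $H_d\GG(X)$. By Lemma \ref{lem:D}(1), this subgroup contains $D$.
\end{proof}

\section{Recurrence and $\RP^{[d]}$}\label{sec:rec}

\subsection{Recurrence along idempotents}

\begin{definition}
A system $(X,T)$ is \emph{recurrent along idempotents} if, for every nonempty open $V\subseteq X$, the closure in $\beta T$ of $\{t\in T:V\cap tV\neq\emptyset\}$ contains $J(M)$.
\end{definition}

The following is the ultrafilter form of the Poincar\'e recurrence theorem; see \cite{Be}.

\begin{lemma}\label{lem:poincare}
A minimal system with an invariant probability measure $\mu$ is recurrent along idempotents.
\end{lemma}

\begin{proof}
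The unit ball of $L^2(\mu)$, with the weak topology, is a $T$-system. An element $v\in J(M)$ acts on it as a linear idempotent contraction, hence as an orthogonal projection $Q$, and $Q1=1$. Therefore
\[
\lim_{t\to v}\mu(V\cap tV)=\langle Q1_V,1_V\rangle=\|Q1_V\|^2\geq\mu(V)^2.
\]
By minimality, $\mu(V)>0$ for every nonempty open $V$.
\end{proof}

The next proposition shows that recurrence allows us to move one point of a pair within its fiber over $X_{dis}$.

\begin{proposition}\label{prop:move}
Let $(X,T)$ be minimal and recurrent along idempotents. If $(x,x')\in S_{dis}(X)$ and $(x',y)\in O_\alpha$, then $(x,y)\in\overline{O_\alpha}$.
\end{proposition}

\begin{proof}
For a nonempty open set $V\subseteq X$, let $\Gamma_V=\{\gamma\in\HK:\bigcap_\epsilon\gamma_\epsilon^{-1}V\neq\emptyset\}$, and define the closed set
\[
\Sigma=\bigcap_V\overline{\Gamma_V}\subseteq(\beta T)^{[d]}.
\]

\emph{Step 1: $\Sigma$ is a semigroup.} Let $\bp,\bq\in\Sigma$, let $W$ be an open neighborhood of $\bp\bq$, and fix $V$. Choose $\gamma\in\Gamma_V$ with $\gamma\bq\in W$, and put $V'=\bigcap_\epsilon\gamma_\epsilon^{-1}V$. Then choose $\gamma'\in\Gamma_{V'}\cap\gamma^{-1}W$. We have $\gamma\gamma'\in\Gamma_V\cap W$, as required.

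Clearly $p^{[d]}\in\Sigma$ for all $p\in\beta T$. By the recurrence hypothesis, $w^{(E)}\in\Sigma$ for every facet $E$ and every $w\in J(M)$. Multiplying over the upper facets gives $(e,w_*)\in\Sigma$.

\emph{Step 2: $(v,(wg)_*)\in\Sigma$ for all $v,w\in J(M)$ and $g\in D$.} By Lemma \ref{lem:group}, the set $B=\{g\in G:(u,g_*)\in\Sigma\}$ is a subgroup of $G$. The relation
\[
R=\{(p,q)\in M\times M:(p,q_*)\in\Sigma\}
\]
is closed and invariant. We claim that $(p,q)\in R$ if and only if $b=(up)^{-1}q$ lies in $B$. Indeed, choosing $w\in J(M)$ with $wq=q$, we have
\[
(u,b_*)=\big((up)^{-1}\big)^{[d]}(p,q_*),\qquad (p,q_*)=(e,w_*)\,p^{[d]}\,(u,b_*).
\]
It follows that $R$ is an equivalence relation containing all pairs $(p,up)$. So $M/R$ is a distal minimal system, and its Ellis group at the class of $u$ is $B$. Hence $D\subseteq B$. Since $(uv)^{-1}wg=g$, Step 2 follows.

\emph{Step 3.} By Lemma \ref{lem:D}(2) there are $v,w\in J(M)$ and $g\in D$ with $vx=x$ and $wgx=x'$. Let $U\ni x$ and $V\ni y$ be open. After shrinking $V$, we can find an open set $U'\ni x'$ and $f\in\cF$ such that $f_\epsilon(U'\times V)\subseteq\alpha$ for all $\epsilon\neq\emptyset$. By Step 2 there is $\gamma\in\Gamma_V$ with $\gamma_\emptyset x\in U$ and $\gamma_\epsilon x\in U'$ for $\epsilon\neq\emptyset$. Take $y'$ with $\gamma_\epsilon y'\in V$ for all $\epsilon$. Lemma \ref{lem:O}(1), applied to $f\gamma$ and $(x,y')$, shows that $(\gamma_\emptyset x,\gamma_\emptyset y')\in O_\alpha\cap(U\times V)$.
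\end{proof}

\subsection{The higher order McMahon theorem}

\begin{theorem}\label{thm:rec}
If $(X,T)$ is minimal and recurrent along idempotents, then $\RP^{[d]}(X)=R_{H_dD}(X)$ for every $d\geq1$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:A} gives $\RP^{[d]}(X)\subseteq R_{H_dD}(X)$. Let $(x,y)\in R_{H_dD}(X)$, and let $z$ be the point that Proposition \ref{prop:coset} associates with $y$. Since $(z,y)\in\RP^{[d]}(X)$, we have $(z,x)\in R_{H_dD}(X)$. So $ux=ghz$ for some $g\in D$ and $h\in H_d$. Put $x'=hz$. Then $(x,x')\in S_{dis}(X)$.

Fix $\alpha$. By Proposition \ref{prop:coset}, there are points $y'$ arbitrarily close to $y$ with $(x',y')\in O_\alpha$. By Proposition \ref{prop:move}, each of them satisfies $(x,y')\in\overline{O_\alpha}$. Hence $(x,y)\in\overline{O_\alpha}$.
\end{proof}

Theorem \ref{thm:C} follows from Lemma \ref{lem:poincare} and Theorem \ref{thm:rec}.

\section{Examples}

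\subsection{The group $D$ is needed for amenable groups}

\begin{proposition}\label{prop:locfin}
There is a minimal action of a countable locally finite group on a Cantor set for which \eqref{eq:formula} fails for every $d\geq1$.
\end{proposition}

\begin{proof}
Let $X=\{0,1\}^{\mathbb N}\times\{\pm1\}$. Let $T_n$ be the finite group of maps $(a\omega,s)\mapsto(\rho(a)\omega,\kappa(a)s)$, where $a$ denotes the prefix of length $n$, $\rho$ is a permutation of $\{0,1\}^n$, and $\kappa\colon\{0,1\}^n\to\{\pm1\}$ is any function. The increasing union $T=\bigcup_nT_n$ acts minimally and commutes with the sign change $\iota$.

Two points with different first coordinates are proximal: for large $n$, an element of $T_n$ gives them the prefixes $0^{n-1}0$ and $0^{n-1}1$ and the same sign. So $\P(X)$ is dense, and $\RP^{[d]}(X)=X\times X$. Since $uX$ is $\iota$-invariant and contains no two distinct proximal points, $uX=\{x_0,\iota x_0\}$. Thus the $\tau$-closed group $\GG(X)$ has index two. It is then open and closed for $\tau$, hence for $\tau^{[d]}$, so it contains $H_d$. Therefore $(x_0,\iota x_0)\notin R_{H_d}(X)$.
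\end{proof}

\subsection{Failure of lifting and of transitivity}
We glue a finite cover of the projective line, in the spirit of McMahon's example \cite{Mc76}, to the last coordinate of an affine nilsystem. Fix $d\geq2$ and an integer $k>2^d$.

Let $\Lambda$ be the universal covering group of $\mathrm{PSL}_2(\R)$, regarded as a discrete group. It acts on the universal cover $\R$ of the projective line $\R/\Z$ by increasing homeomorphisms that commute with $y\mapsto y+1$. It acts transitively on $\R$ and on each strip $\{(y,y'):m<y'-y<m+1\}$ with $m\in\Z$. The group $\Lambda$ is perfect. Since $[a^{(E)},b^{(E')}]=[a,b]^{(E\cap E')}$, its face group contains $a^{(E)}$ for all $a\in\Lambda$ and all $E=\{\epsilon:\epsilon\supseteq\eta\}$ with $\eta\neq\emptyset$. Downward induction on $|\eta|$ gives
\begin{equation}\label{eq:perfect}
\cF_*^{[d]}(\Lambda)=\Lambda_*^{[d]}.
\end{equation}

Let $\be_1,\dots,\be_d$ be the standard basis of $\R^d$, and let $\T=\R/\Z$. Define $\sN\be_l=\be_{l+1}$ for $l<d$ and $\sN\be_d=0$, and put $\sA=1+\sN$. For irrational $\theta$, the map $z\mapsto\sA z+\theta\be_1$ generates a minimal $\Z$-action on $\T^d$. The group $T=\Lambda\times\Z$ therefore acts minimally on
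\[
\widetilde X=(\R/k\Z)\times\T^d.
\]
The map $(y,z)\mapsto(y+1,z+\be_d/k)$ commutes with $T$ and generates a free action of $\Z/k\Z$. Let $\pi\colon\widetilde X\to X$ be the quotient by this action, and write $[y,z]=\pi(y,z)$.

For every $r$ we have $\cF^{[r]}(T)=\cF^{[r]}(\Lambda)\times\cF^{[r]}(\Z)$. The elements of $\cF^{[r]}(\Z)$ are the configurations $\bn\cdot\epsilon=\sum_{l\in\epsilon}n_l$ with $\bn\in\Z^r$. Differences of points of $\T^d$ evolve under $\sA$, and we first describe how.

\begin{lemma}\label{lem:weyl}
Let $1\leq r\leq d$. For each $\eta\subseteq[r]$, let $c_\eta\in\T^d$ have its first $|\eta|$ coordinates equal to zero. Then there are sequences $w_i\in\T^d$ and $\bn_i\in\Z^r$ such that $\sA^{\bn_i\cdot\epsilon}w_i\to\sum_{\eta\subseteq\epsilon}c_\eta$ for all $\epsilon\subseteq[r]$.
\end{lemma}

\begin{proof}
We have $\sA^{\bn\cdot\epsilon}=\sum_{\eta\subseteq\epsilon}\mathsf B_\eta(\bn)$, where $\mathsf B_\emptyset=1$ and, for $\eta\neq\emptyset$,
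\[
\mathsf B_\eta(\bn)=\prod_{l\in\eta}(\sA^{n_l}-1)=\sum_{s=|\eta|}^{d-1}P_{\eta,s}(\bn)\sN^s.
\]
By the binomial formula, $P_{\eta,s}$ is an integer valued polynomial of degree $s$, each of whose monomials involves exactly the variables $n_l$ with $l\in\eta$. So these polynomials are linearly independent and have no constant term.

Take $w$ close to $c_\emptyset$ whose coordinates, together with $1$, are rationally independent. For $\eta\neq\emptyset$, the first $|\eta|$ coordinates of $\mathsf B_\eta(\bn)w$ vanish. For $|\eta|\leq s<d$, its $(s+1)$-th coordinate is a linear form in $w$ in which the first coordinate of $w$ has coefficient $P_{\eta,s}(\bn)$. Hence every nontrivial integer combination of these remaining coordinates, over all $\eta\neq\emptyset$, is a polynomial in $\bn$ with an irrational nonconstant coefficient. By Weyl's theorem they are jointly dense. So we can choose $\bn$ with $\mathsf B_\eta(\bn)w$ arbitrarily close to $c_\eta$ for all $\eta\neq\emptyset$.
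\end{proof}

\begin{proposition}\label{prop:example}
The systems above have the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For $1\leq r<d$, $([y,z],[y',z'])\in\RP^{[r]}(X)$ if and only if $z$ and $z'$ have the same first $r$ coordinates.
\item $\RP^{[d]}(X)=\{([y,z],[y+s,z]):(y,z)\in\widetilde X,\ |s|\leq2^{d-1}\}$.
\item $\RP^{[d]}(\widetilde X)\subseteq\{((y,z),(y+s,z)):(y,z)\in\widetilde X,\ |s|\leq1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We represent first coordinates by real numbers. Let $r\leq d$. Since $\pi$ is a finite covering, $([y,z],[y',z'])\in\RP^{[r]}(X)$ if and only if there are sequences $(y_i,z_i)\to(y,z)$, $(y_i',z_i')\to(y',z')$, $\lambda_i\in\cF^{[r]}(\Lambda)$, $\bn_i\in\Z^r$ and integers $j_\epsilon$ such that, for $\emptyset\neq\epsilon\subseteq[r]$,
\begin{equation}\label{eq:witness}
\lambda_{i,\epsilon}y_i'-\lambda_{i,\epsilon}y_i\to j_\epsilon\pmod k,\qquad
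\sA^{\bn_i\cdot\epsilon}(z_i'-z_i)\to j_\epsilon\be_d/k.
\end{equation}
Membership in $\RP^{[r]}(\widetilde X)$ corresponds to the case in which all $j_\epsilon\equiv0\pmod k$. The matrix
\[
\sum_{\epsilon\subseteq[r]}(-1)^{|\epsilon|}\sA^{\bn\cdot\epsilon}=\prod_{l=1}^r(1-\sA^{n_l})
\]
is divisible by $\sN^r$, so its first $r$ rows vanish. Thus \eqref{eq:witness} implies that
\begin{equation}\label{eq:j}
z'-z\ \text{ and }\ j\be_d/k\ \text{ have the same first $r$ coordinates, where }\ j=\sum_{\epsilon\neq\emptyset}(-1)^{|\epsilon|+1}j_\epsilon.
\end{equation}

(1) Necessity follows from \eqref{eq:j}. For sufficiency, choose the representative $(y',z')$ so that $0\leq y'-y<1$. By transitivity on the strip, elements of $\Lambda$ bring $y$ and $y'$ arbitrarily close together. Using the same element at all nonempty vertices, as the analogue of \eqref{eq:perfect} in dimension $r$ allows, we get the first half of \eqref{eq:witness} with all $j_\epsilon=0$. Lemma \ref{lem:weyl} with $c_\eta=(-1)^{|\eta|}(z'-z)$ gives the second half.

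(2) Suppose that \eqref{eq:witness} holds with $r=d$. Passing to a subsequence, we may assume that $y_i'-y_i\in[m,m+1]$ for a fixed integer $m$. This condition is preserved by $\Lambda$, so we can take $j_\epsilon=m+\delta_\epsilon$ with $\delta_\epsilon\in\{0,1\}$. Then $j=m+\delta$, where
\[
\delta=\sum_{\epsilon\neq\emptyset}(-1)^{|\epsilon|+1}\delta_\epsilon .
\]
The possible values of $\delta$ are exactly the integers from $1-2^{d-1}$ to $2^{d-1}$. By \eqref{eq:j}, $[y',z']=[y+s,z]$ with $s=y'-y-j\in[-\delta,1-\delta]$. Hence $|s|\leq2^{d-1}$.

For the reverse inclusion, since $\RP^{[d]}(X)$ is closed, it suffices to treat $s\in(m,m+1)$ with $-2^{d-1}\leq m<2^{d-1}$. Choose the $\delta_\epsilon$ so that $\delta=-m$, and put $j_\epsilon=m+\delta_\epsilon$ for $\epsilon\neq\emptyset$ and $j_\emptyset=0$. By \eqref{eq:perfect} and transitivity on the strip, the first half of \eqref{eq:witness} can be achieved with $y_i=y$ and $y_i'=y+s$. By M\"obius inversion, write $j_\epsilon=\sum_{\eta\subseteq\epsilon}b_\eta$ with $b_\eta\in\Z$. Then $b_\emptyset=0$ and $b_{[d]}=\pm j=0$. Lemma \ref{lem:weyl} with $c_\eta=b_\eta\be_d/k$ gives the second half, with $z'=z$.

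(3) Here all $j_\epsilon\equiv0\pmod k$. So $z'=z$ by \eqref{eq:j}. With $m$ as in the first part of the proof of (2), one of $m$ and $m+1$ is divisible by $k$. Hence $y'-y\in[-1,1]+k\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For fixed $(y,z)$, the map $s\mapsto[y+s,z]$ is injective on $\R/k\Z$, because $\be_d/k$ has order $k$. By Proposition \ref{prop:example}, the pair $([y,z],[y+2,z])$ lies in $\RP^{[d]}(X)$ but not in $\pi\times\pi(\RP^{[d]}(\widetilde X))$. The same proposition shows that $\RP^{[r]}(X)$ is an equivalence relation for $r<d$. Finally, as $k>2^d$, the interval $[-2^{d-1},2^{d-1}]$ is a proper arc that generates $\R/k\Z$. So $\RP^{[d]}(X)$ is not transitive.
\end{proof}

\end{document}
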